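\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\DeclareMathOperator{\inter}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\C}{\mathcal C}

\title{Poly and Raby's theorem on and off the set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The theorem of Poly and Raby, and its recent extension to Hilbert spaces by Salas, recognize a submanifold $M$ from the $\C^k$-smoothness of its squared distance function $d_M^2$ on a full neighborhood. We show that no smoothness has to be assumed at the points of $M$. For $k\geq2$, a closed subset $M$ of an arbitrary Hilbert space is a weakly $\C^k$-submanifold of positive codimension if and only if, locally, $d_M$ is of class $\C^k$ outside $M$ and each point of $M$ is a nearest point of some outside point. In $\R^n$ the last condition amounts to $M$ having empty interior; in infinite dimensions, empty interior is not enough. We also prove that $M$ is a $\C^k$-submanifold if and only if $d_M^2$ is $k+1$ times Fr\'echet differentiable at the points of $M$. This criterion involves neither coordinates nor an equicontinuity hypothesis.
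\end{abstract}

\section{Introduction}

How much the smoothness of a distance function reveals about the underlying set has been studied under two kinds of hypotheses.

The first kind concerns the distance \emph{outside} the set. Holmes \cite{Holmes} and Fitzpatrick and Phelps \cite{FP} related the smoothness of the metric projection outside a convex body of a Hilbert space to the smoothness of its boundary, and Correa, Salas and Thibault \cite{CST} treated prox-regular bodies. For a general closed set, Poliquin, Rockafellar and Thibault \cite{PRT} proved that differentiability of the distance outside the set is equivalent to prox-regularity, the local Hilbertian form of Federer's positive reach \cite{Federer}. In the plane, Crasta and Fragal\`a \cite{CF} described the sets of positive reach with empty interior. They showed that such a set, if connected and with a distance function of class $\C^2$ around it, is a point or a curve without boundary, and that higher smoothness passes to the curve.

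The second kind concerns the squared distance \emph{across} the set. Poly and Raby \cite{PR} proved that a closed set $M\subset\R^n$ is a $\C^k$-submanifold near $\bar x\in M$, $k\geq2$, exactly when $d_M^2$ is of class $\C^k$ near $\bar x$. Salas and Thibault \cite{ST} obtained Hilbert space versions for uniformly continuous or Lipschitz $k$th derivatives. Recently, Salas \cite{Salas} showed that in a Hilbert space the condition $d_M^2\in\C^k$ characterizes the larger class of \emph{weakly} $\C^k$-submanifolds. To single out the $\C^k$-submanifolds, he added an equicontinuity condition written in the normal coordinates of Poly and Raby.

We strengthen both theorems of \cite{Salas}. Call $m\in M$ a \emph{support point} if it is a nearest point in $M$ of some $x\notin M$. Our main result, Theorem~\ref{thm:off}, states that locally, in every Hilbert space and for every $k\geq2$,
\[
\begin{array}{c}d_M\text{ is of class }\C^k\text{ outside }M\text{, and}\\ \text{every point of }M\text{ is a support point}\end{array}
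\iff
\begin{array}{c}M\text{ is a weakly }\C^k\text{-submanifold}\\ \text{of positive codimension.}\end{array}
\]
Smoothness across $M$, the hypothesis of \cite{PR,Salas,ST}, thus becomes a conclusion. In $\R^n$, it follows that a closed set with empty interior is a $\C^k$-submanifold as soon as its distance function is of class $\C^k$ outside it. This extends the planar result of \cite{CF} to all dimensions and, as far as we know, is new for $n\geq3$. Our second result, Theorem~\ref{thm:on}, states that locally, for $k\geq 2$,
\[
d_M^2\text{ is }k+1\text{ times differentiable at the points of }M
\iff M\text{ is a }\C^k\text{-submanifold.}
\]
For $k=1$, the same condition characterizes $\C^{1,1}$-submanifolds.

The proofs in \cite{PR,Salas} begin by differentiating the metric projection at $\bar x$, which produces the tangent space and a chart. Under our first hypothesis this derivative is not available, and the main task is to show that $M$ is a manifold at all. We prove that its normal cones are linear, by a category argument combined with a separable reduction. We then show that a prox-regular set with linear normal cones is a $\C^{1,1}$-submanifold. In finite dimensions, the latter fact is due to Lytchak \cite{Ly05,Ly24}; see also \cite[Theorem~7.5]{RaZa}. Other results on positive reach have recently been carried over to Hilbert spaces in \cite{RmZa}.

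Section~\ref{sec:prelim} fixes the notation and states the results that we use. Section~\ref{sec:coord} adapts the coordinates of Poly and Raby to $\C^{1,1}$ graphs. Section~\ref{sec:examples} contains examples that delimit the hypotheses, among them a counterexample to the theorem of Poly and Raby in $c_0$. Section~\ref{sec:linear} deals with linear normal cones. The two characterizations are proved in Sections~\ref{sec:off} and~\ref{sec:on} and compared in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

Let $\HH$ be a real Hilbert space, not necessarily separable. We write $B(x,r)$ for open balls and $B_r:=B(0,r)$. The projection onto a closed convex cone $K$ is $\Pi_K$, and we write $\pi_K$ when $K$ is a subspace. Given a closed subspace $Z$, we identify $\HH$ with $Z\times Z^\perp$.

Derivatives are taken in the sense of Fr\'echet. For $j\geq2$, a mapping $f$ is \emph{$j$ times differentiable at $x$} if it is $j-1$ times differentiable near $x$ and $D^{j-1}f$ is differentiable at $x$. For $0<\alpha\leq1$, the class $\C^{k,\alpha}$ consists of the $\C^k$ mappings with locally $\alpha$-H\"older $k$th derivative, and $\C^\omega$ is the class of real analytic mappings. A mapping $\theta$ with values in a Hilbert space is \emph{weakly $\C^k$} if $\theta_w:=\langle\theta(\cdot),w\rangle$ is of class $\C^k$ for every $w$.

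\begin{definition}
A set $M\subset\HH$ is a \emph{submanifold} of one of these classes near $\bar x\in M$ if there is a closed subspace $Z$ such that $M-\bar x$ coincides near $0$ with the graph of a mapping $\theta:V\subset Z\to Z^\perp$ of that class, where $V$ is an open neighborhood of $0$, $\theta(0)=0$ and $D\theta(0)=0$. Its \emph{codimension} is $\dim Z^\perp$.
\end{definition}

Let $M$ be nonempty and closed, with distance function $d_M$. We denote by $P(x)=P_M(x)$ the nearest point of $x$ in $M$, when it exists and is unique. We use Asplund's function
\begin{equation}\label{eq:phi}
\phi(x):=\tfrac12\|x\|^2-\tfrac12d_M^2(x)=\sup_{y\in M}\bigl(\langle x,y\rangle-\tfrac12\|y\|^2\bigr).
\end{equation}
On an open set, $d_M^2$ is differentiable if and only if $P$ is defined and continuous, and then $\nabla\phi=P$; see \cite[Lemma~5]{CT}. Higher smoothness of $d_M^2$ is therefore the same as smoothness of $P$ of one order less. Outside $M$, the functions $d_M$ and $d_M^2$ are equally smooth.

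\begin{theorem}[{\cite[Sections~5 and~6]{Salas}}]\label{thm:Salas}
Let $k\geq2$.
\begin{enumerate}
\item For a closed set $M\subset\HH$, the function $d_M^2$ is of class $\C^k$ near $\bar x\in M$ if and only if $M$ is a weakly $\C^k$-submanifold near $\bar x$.
\item A weakly $\C^k$ mapping $\theta$ between Hilbert spaces is of class $\C^{k-1,1}$. It is of class $\C^k$ if the family $\{D^k\theta_w:\|w\|\leq1\}$ is equicontinuous at each point.
\end{enumerate}
\end{theorem}

The \emph{proximal normal cone} $N(m)$ at $m\in M$ is the set of vectors $v$ such that $m$ is a nearest point of $m+tv$ for some $t>0$. Equivalently, there is $C$ with $\langle v,y-m\rangle\leq C\|y-m\|^2$ for all $y\in M$. It is a convex cone, and $m$ is a support point exactly when $N(m)\neq\{0\}$. We let $T(m)$ be its polar cone.

\begin{theorem}[{\cite[Theorem~1.3]{PRT}}]\label{thm:PRT}
If $d_M$ is differentiable on $U\setminus M$ for an open neighborhood $U$ of $\bar x\in M$, then there are $r>0$ and a neighborhood $O$ of $\bar x$ such that $P$ is defined and continuous on $O$, and $\langle v,y-m\rangle\leq\frac1{2r}\|v\|\|y-m\|^2$ for all $m\in M\cap O$, $v\in N(m)$ and $y\in M$.
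\end{theorem}

Since $r$ may be decreased, a translation and a dilation reduce this situation to the following one: $\bar x=0$, $B_{10}\subset U$, $P$ is defined and continuous on $B_{10}$, and
\begin{equation}\label{eq:R}
\langle v,y-m\rangle\leq\tfrac12\|v\|\|y-m\|^2\qquad(m\in M\cap B_{10},\ v\in N(m),\ y\in M).
\end{equation}
We then say that $M$ is \emph{normalized}. The next lemma is standard; for (iv), see \cite{Shapiro}.

\begin{lemma}\label{lem:basic}
Let $M$ be normalized and let $m\in M\cap B_3$.
\begin{enumerate}
\item If $v\in N(m)$ and $\|v\|<1$, then $P(m+v)=m$.
\item If $m_n\to m$ in $M$, $v_n\in N(m_n)$ and $v_n\rightharpoonup v$, then $v\in N(m)$. Hence $N(m)$ is closed, and $y\mapsto\|\Pi_{N(y)}u\|$ is upper semicontinuous on $M\cap B_3$ for each $u\in\HH$.
\item $P$ is $2$-Lipschitz on $\{x\in B_5:d_M(x)\leq1/2\}$.
\item For each $h\in\HH$, one has $P(m+sh)=m+s\,\Pi_{T(m)}h+o(s)$ as $s\downarrow0$.
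\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:R}, $\|m+v-y\|^2\geq\|v\|^2+(1-\|v\|)\|y-m\|^2$ for $y\in M$, which gives (i). For (ii), pass to the limit in \eqref{eq:R} and recall that $\|\Pi_{N(y)}u\|=\max\{\langle v,u\rangle:v\in N(y),\ \|v\|\leq1\}$. Adding the inequalities \eqref{eq:R} at $P(x)$ and $P(x')$ gives $\frac12\|P(x)-P(x')\|^2\leq\langle x-x',P(x)-P(x')\rangle$, and hence (iii).

For (iv), put $m_s=P(m+sh)$ and $\tau_s=(m_s-m)/s$. Then $h-\tau_s\in N(m_s)$ and $\|h-\tau_s\|\leq\|h\|$. Suppose that $\tau_s\rightharpoonup\tau$ along a sequence $s\downarrow0$. We have $h-\tau\in N(m)$ by (ii), and $\tau\in T(m)$ by \eqref{eq:R}. Applying \eqref{eq:R} at $m_s$ with $y=m$ gives $\|\tau_s\|^2\leq\langle h,\tau_s\rangle+O(s)$. Thus, along the sequence,
\[
\|\tau\|^2\leq\limsup\|\tau_s\|^2\leq\langle h,\tau\rangle=\|\tau\|^2+\langle h-\tau,\tau\rangle\leq\|\tau\|^2.
\]
So the convergence is strong and $\langle h-\tau,\tau\rangle=0$. By Moreau's decomposition, $\tau=\Pi_{T(m)}h$.
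\end{proof}

\section{The diffeomorphism of Poly and Raby for $\C^{1,1}$ graphs}\label{sec:coord}

The coordinates below are those of \cite{PR}; see also \cite{ST} and \cite[Section~3]{Salas}. We need them before any smoothness is known, so we regard them as a bi-Lipschitz chart. Let the closed set $M$ coincide near $0$ with the graph of a $\C^{1,1}$ mapping $\theta$ from an open subset of $Z$ to $Z^\perp$, with $\theta(0)=0$ and $D\theta(0)=0$. Set
\begin{equation}\label{eq:psi}
G(z,w):=D\theta(z)^*w=\nabla\theta_w(z),\qquad \psi(z,w):=\bigl(z-G(z,w),\,\theta(z)+w\bigr).
\end{equation}

\begin{proposition}\label{prop:coord}
For $\delta>0$ small, the following hold with $V=Z\cap B_\delta$ and $Y=Z^\perp\cap B_\delta$.
\begin{enumerate}
\item $\psi$ is a bi-Lipschitz homeomorphism from $V\times Y$ onto an open neighborhood of $0$, and $P(\psi(z,w))=(z,\theta(z))$. In particular, $\psi(z,w)\in M$ if and only if $w=0$.
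\item Let $(z,w)\in V\times Y$ and $j\geq1$. Then $P$ is $j$ times differentiable at $\psi(z,w)$ if and only if $\psi$ is $j$ times differentiable at $(z,w)$. The same is true for being of class $\C^j$, $\C^{j,\alpha}$, $\C^\infty$ or $\C^\omega$ near these points.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$ be a Lipschitz constant of $D\theta$ on a ball around $0$. On $V\times Y$, the mapping $\psi-\mathrm{id}$ has Lipschitz constant $O(\delta)$. By the contraction principle, $\psi$ is bi-Lipschitz with open image. Let $m=(z,\theta(z))$ and $v=\psi(z,w)-m=(-G(z,w),w)$. For $y=(z',\theta(z'))$ with $z'$ in the ball,
\[
\langle v,y-m\rangle=\langle w,\theta(z')-\theta(z)-D\theta(z)(z'-z)\rangle\leq\tfrac12L\delta\|y-m\|^2.
\]
If $L\delta<1$ and $y\neq m$, then $y$ is farther from $m+v$ than $m$ is. The remaining points of $M$ stay at a fixed distance from $0$, so (i) holds for small $\delta$.

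By (i), $\psi^{-1}(x)=(\pi_ZP(x),\pi_{Z^\perp}(x-P(x)))$, so $P$ and $\psi^{-1}$ have the same regularity. Now let $F$ be either $\psi$ or $\psi^{-1}$, and suppose that $F$ is differentiable at $x$. Then $DF(x)$ is bounded below. Its range is dense: given $\eta$, the vectors $h_s=(F^{-1}(F(x)+s\eta)-x)/s$ are bounded, so $DF(x)h_s\to\eta$ as $s\to0$. Hence $DF(x)$ is invertible, and the Lipschitz mapping $F^{-1}$ is differentiable at $F(x)$ with derivative $DF(x)^{-1}$. Assertion (ii) follows by induction from $D(F^{-1})=(DF\circ F^{-1})^{-1}$ and, for $\C^\omega$, from the analytic Inverse Function Theorem.
\end{proof}

\section{Tight examples}\label{sec:examples}

Two planar sets give the first restrictions. Every point of a segment in $\R^2$ is a support point, and the distance to the segment is of class $\C^{1,1}$ outside it. So second derivatives must be assumed to exist. For $M=\{(t,y):|y|\leq t^2\}$, the origin is a support point with linear normal cone, and $d_M$ is analytic outside $M$ near $0$. So a support condition at $\bar x$ alone is not enough. In infinite dimensions, even a dense set of support points is not enough.

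\begin{example}[Empty interior does not suffice]\label{ex:ellipsoid}
Let $K=\{y\in\ell^2:\sum n^2y_n^2\leq1\}$. This convex set is compact, so it has empty interior. Its support points are dense in it, since $P_K$ is continuous. It is a $\C^1$-submanifold near none of its points: by compactness the model space would be finite-dimensional, while every nonempty relatively open subset of $K$ contains convex sets of arbitrarily large dimension.

Nevertheless, $d_K$ is analytic outside $K$. Indeed, the support function $\sigma(w)=(\sum n^{-2}w_n^2)^{1/2}$ of $K$ is convex, and analytic away from $0$. For $x\notin K$, the vector $w=x-P_K(x)\neq0$ depends continuously on $x$ and solves $w+\nabla\sigma(w)=x$. As $I+D^2\sigma(w)$ is invertible, $w$ is an analytic function of $x$.
\end{example}

The curve in \cite[Section~4]{Salas} is weakly $\C^k$ and fails to be $\C^k$ at a single point. The failure can occur everywhere.

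\begin{example}[The two classes can differ at every point]\label{ex:nowhere}
Fix $k\geq2$, let $c=1-\cos$, and define $\theta:\ell^2\to\ell^2$ by $\theta(z)=(n^{-k}c(nz_n))_{n\geq1}$. For $w\in\ell^2$, the series $\theta_w(z)=\sum w_nn^{-k}c(nz_n)$ converges uniformly together with its first $k$ derivatives, because those of a block $\sum_{n=p}^q$ are bounded by $(\sum_{n\geq p}w_n^2)^{1/2}$. Thus $\theta$ is weakly $\C^k$, and the squared distance to its graph $M$ is of class $\C^k$ near $0$.

Suppose that $D^{k-1}\theta$ is differentiable at some $z$. Evaluating it at $z+se_n/n$ on $(e_n,\dots,e_n)$ and taking the $n$th coordinate, we find numbers $a_n$ such that
\[
c^{(k-1)}(nz_n+s)-c^{(k-1)}(nz_n)-a_ns\longrightarrow0\qquad\text{uniformly for }s\in[0,2\pi].
\]
Taking $s=2\pi$ gives $a_n\to0$, which is impossible because $c^{(k-1)}$ has oscillation $2$ on each period. If $M$ were a $\C^k$-submanifold near $(z,\theta(z))$, the Inverse Function Theorem would make $\theta$ of class $\C^k$ near $z$. Hence $M$ is a $\C^k$-submanifold near none of its points.
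\end{example}

Finally, the Hilbert space cannot be replaced by an arbitrary Banach space, even for hypersurfaces, where weak and ordinary smoothness agree.

\begin{example}[Failure in $c_0$]\label{ex:c0}
Fix $k\geq2$ and a $\C^\infty$ function $\beta$ supported in $(-1,1)$ with $\beta(0)=1$. For $x\in\ell^\infty$, set
\[
F(x)=\sum_{n\geq1}2^{-n}x_n+\varepsilon\sum_{n\geq3}4^{-kn}\beta(4^nx_n)\,\beta\bigl(4^n(x_1-x_2)-2\bigr).
\]
The terms of the second sum have disjoint supports and uniformly bounded $k$th derivatives, so $F\in\C^{k-1,1}$. For small $\varepsilon>0$, one has $DF(x)h=\sum a_n(x)h_n$ with $a_n(x)\geq2^{-n-1}$. Writing $\mathbf 1=(1,1,\dots)$, the equation $F(x-f(x)\mathbf 1)=0$ therefore defines a function $f\in\C^{k-1,1}$.

Let $M=\{x\in c_0:F(x)=0\}$. We claim that $d_M=|f|$ on $c_0$. Monotonicity of $F$ gives $|f|\leq d_M$. If $r>|f(x)|$, then $F(x-r\mathbf 1)<0<F(x+r\mathbf 1)$. These inequalities persist when $\mathbf 1$ is replaced by $e_1+\dots+e_n$ with $n$ large, so $d_M(x)\leq r$. This proves the claim.

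If $x\in c_0\setminus M$, the coordinates of $x-f(x)\mathbf 1$ have a nonzero limit, so near that point only finitely many terms of the second sum are nonzero. Hence $f$ is of class $\C^\infty$ on $c_0\setminus M$, and $D^kf$ is bounded near each point of $M$. It follows that $fD^{k-1}f$ is of class $\C^1$ on $c_0$, with derivative $Df\otimes D^{k-1}f$ at the points of $M$. By the Leibniz formula, $d_M^2=f^2\in\C^k(c_0)$.

However, the plane of points $(t+s,t,0,0,\dots)$ meets $M$ transversally along the curve
\[
\tfrac34t=-\tfrac12s-\varepsilon\sum_{n\geq3}4^{-kn}\beta(4^ns-2).
\]
The $k$th derivative of the right-hand side has no limit as $s\downarrow0$. So $M$ is not a $\C^k$ hypersurface near $0$.
\end{example}

\section{Sets with linear normal cones}\label{sec:linear}

In this section $M$ is normalized. For $x\in B_5$ and $h\in\HH$, put
\[
q_x(h):=\liminf_{s\downarrow0}\frac2{s^2}\bigl(\phi(x+sh)-\phi(x)-s\langle P(x),h\rangle\bigr).
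\]
Since $\nabla\phi=P$, this is the derivative of $s\mapsto\langle P(x+sh),h\rangle$ at $0$ whenever that derivative exists. The next lemma allows tangent vectors at $m$ to be detected from a point outside $M$.

\begin{lemma}\label{lem:second}
Let $m\in M\cap B_1$, let $v\in N(m)$ with $\|v\|<1$, and let $h\in\HH$.
\begin{enumerate}
\item If $-v\in N(m)$, then $q_{m+v}(h)\geq\|\Pi_{T(m)}h\|^2/(1+\|v\|)$.
\item If $\langle v,P(m+sh)-m\rangle=0$ for all small $s>0$, then $q_{m+v}(h)\geq\|\Pi_{T(m)}h\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=m+v$. The supremum defining $\phi(x)$ in \eqref{eq:phi} is attained at $m$, so for all $y\in M$,
\[
\phi(x+sh)-\phi(x)-s\langle m,h\rangle\geq s\langle h,y-m\rangle+\langle v,y-m\rangle-\tfrac12\|y-m\|^2.
\]
In case (i), \eqref{eq:R} gives $\langle v,y-m\rangle\geq-\frac12\|v\|\|y-m\|^2$, and we set $\lambda=1/(1+\|v\|)$. In case (ii), we set $\lambda=1$. Take $y=P(m+\lambda sh)$. By Lemma~\ref{lem:basic}(iv), the right-hand side is at least $\frac12\lambda s^2\|\Pi_{T(m)}h\|^2+o(s^2)$.
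\end{proof}

We now extend Lytchak's criterion to Hilbert spaces. The uniformity of the Lipschitz constant will be essential later.

\begin{proposition}\label{prop:linear}
Let $W$ be a relatively open subset of $M\cap B_1$ such that $N(m)$ is a linear subspace for all $m\in W$, and let $m_0\in W$. Then
\begin{equation}\label{eq:lip}
\|\pi_{N(m)}-\pi_{N(m')}\|\leq20\|m-m'\|
\end{equation}
for all $m,m'\in W$ close to $m_0$. Moreover, $M$ is a $\C^{1,1}$-submanifold near $m_0$, with $Z=T(m_0)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the estimate.} Choose $\delta>0$ with $M\cap B(m_0,5\delta)\subset W$. Let $m,m'\in M\cap B(m_0,\delta)$, and let $u\in N(m)$ be a unit vector. For $0\leq t\leq1/2$, define
\[
y(t)=P(m'+tu),\qquad \nu(t)=m'+tu-y(t)\in N(y(t)),\qquad b(t)=\|y(t)-m'\|^2.
\]
Since $P(m+tu)=m$, Lemma~\ref{lem:basic}(iii) gives $\|y(t)-m\|\leq2\|m-m'\|$. Hence $y(t)\in W$ and $b(t)\leq9\|m-m'\|^2$. Also $\|\nu(t)\|\leq t$, so $b(t)\leq4t^2$.

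The curve $y$ is Lipschitz, hence differentiable almost everywhere. At a point of differentiability, $\dot y$ is orthogonal to $N(y)$ by \eqref{eq:R}. Since $y-m'=tu-\nu$, Lemma~\ref{lem:second}(i) yields
\[
b'=2t\langle u,\dot y\rangle=2t\,q_{m'+tu}(u)\geq\frac{2t}{1+t}\|\pi_{T(y)}u\|^2=\frac{2}{t(1+t)}\|\pi_{T(y)}(y-m')\|^2.
\]
By \eqref{eq:R}, $\|\pi_{N(y)}(y-m')\|\leq b/2$. Thus $\|\pi_{T(y)}(y-m')\|^2\geq b-b^2/4\geq(1-t^2)b$, and we get
\[
b'(t)\geq\frac{2(1-t)}{t}\,b(t)\qquad\text{for almost every }t.
\]
Therefore $e^{2t}b(t)/t^2$ is nondecreasing on $(0,1/2]$. Its limit at $0$ is $\|\pi_{T(m')}u\|^2$ by Lemma~\ref{lem:basic}(iv), so
\[
\|\pi_{T(m')}u\|^2\leq4e\,b(1/2)\leq100\|m-m'\|^2.
\]
We have shown that $\|\pi_{T(m')}\pi_{N(m)}\|\leq10\|m-m'\|$. Exchanging $m$ and $m'$ and taking adjoints gives the same bound for $\pi_{N(m')}\pi_{T(m)}$. The difference of these two operators is $\pi_{N(m)}-\pi_{N(m')}$, which proves \eqref{eq:lip}.

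\emph{Step 2: the graph.} Move the origin to $m_0$ and let $Z=T(m_0)$. Choose $\rho<\min\{\delta,1/80\}$ and put $M_\rho=M\cap\overline{B_\rho}$, so that $\|\pi_{T(m)}-\pi_Z\|\leq1/4$ on $M_\rho$. For $m,m'\in M_\rho$, \eqref{eq:R} gives
\begin{equation}\label{eq:chord}
\|\pi_{N(m)}(m'-m)\|\leq\tfrac12\|m'-m\|^2.
\end{equation}
Hence $\|\pi_{Z^\perp}(m'-m)\|\leq\frac12\|m'-m\|$, and so $\|m'-m\|\leq2\|\pi_Z(m'-m)\|$. Thus $M_\rho$ is the graph of a Lipschitz mapping $\theta$ defined on a subset of $Z$.

We show that this subset contains every $z\in Z$ with $\|z\|<\rho/4$. Apply Ekeland's variational principle to $g(m)=\|\pi_Zm-z\|$ on $M_\rho$, starting from $0$. We obtain $m$ with $\|m\|\leq4\|z\|<\rho$ such that $g(m')\geq g(m)-\frac14\|m'-m\|$ for all $m'\in M_\rho$. Let $\xi=z-\pi_Zm$ and take $m'=P(m+s\xi)=m+s\pi_{T(m)}\xi+o(s)$. As $\|\pi_{T(m)}\xi-\xi\|\leq\frac14\|\xi\|$, we find
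\[
(1-\tfrac14s)\|\xi\|-o(s)\leq g(m')\leq(1-\tfrac34s)\|\xi\|+o(s).
\]
So $\xi=0$, as required.

Finally, for $m=(z,\theta(z))$, let $R(z)$ and $S(z)$ be the restrictions of $\pi_{Z^\perp}\pi_{N(m)}$ to $Z$ and $Z^\perp$. Both are Lipschitz in $z$ by \eqref{eq:lip}, and $\|S(z)-I\|\leq1/4$. By \eqref{eq:chord},
\[
\|R(z)(z'-z)+S(z)(\theta(z')-\theta(z))\|\leq2\|z'-z\|^2.
\]
Hence $\theta$ is differentiable, and $D\theta=-S^{-1}R$ is Lipschitz and vanishes at $0$.
\end{proof}

\section{Characterization of weakly $\C^k$-submanifolds off the set}\label{sec:off}

The heart of the matter is the following rigidity statement, which requires no continuity of second derivatives.

\begin{theorem}\label{thm:rigidity}
Let $M\subset\HH$ be closed and let $U$ be open. Suppose that $d_M$ is twice differentiable on $U\setminus M$ and that every point of $M\cap U$ is a support point. Then $M$ is a $\C^{1,1}$-submanifold of positive codimension near each point of $M\cap U$.
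\end{theorem}

By Theorem~\ref{thm:PRT}, we may assume that $M$ is normalized at the point under consideration, with $B_{10}\subset U$. Let
\[
Q:=\{m\in M\cap B_1:\ N(m)\text{ is not a linear subspace}\}.
\]
In view of Proposition~\ref{prop:linear}, we have to prove that $Q$ is empty. We need two lemmas, both under the hypotheses of the theorem.

\begin{lemma}\label{lem:pointed}
If $m\in Q$, then $N(m)$ contains no line.
\end{lemma}

\begin{proof}
Suppose that $\pm v\in N(m)$ with $\|v\|=1/2$. Then $x=m+v\notin M$, so $P$ is differentiable at $x$. For $w\in N(m)$ and small $s\geq0$, we have $P(x+sw)=m$, and hence $DP(x)w=0$. It follows that $q_x(-w)=0$. By Lemma~\ref{lem:second}(i), $\Pi_{T(m)}(-w)=0$, that is, $-w\in N(m)$. So $N(m)$ is linear, a contradiction.
\end{proof}

The next lemma is the main step. As in the proof of \cite[Theorem~1.1]{Ly24}, we approach a singular point along a curve of regular points.

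\begin{lemma}\label{lem:dense}
Let $m\in Q$, $u\in\HH$ and $\varepsilon>0$. Then the set
\[
W=\{y\in M\cap B_1:\ \|y-m\|<\varepsilon,\ \|\Pi_{N(y)}u\|<\varepsilon\}
\]
is relatively open in $M$ and meets $Q$.
\end{lemma}

\begin{proof}
Openness follows from Lemma~\ref{lem:basic}(ii). The orthogonal complement of the subspace $T(m)-T(m)$ is $N(m)\cap(-N(m))$, which is $\{0\}$ by Lemma~\ref{lem:pointed}. So there are $\tau_1,\tau_2\in T(m)$ with $\|u-(\tau_1-\tau_2)\|<\varepsilon/2$. Consider the curve $\gamma(s)=P(m+s\tau_2)$, which is Lipschitz for small $s\geq0$. By Lemma~\ref{lem:basic}(iv),
\[
P(m+s\tau_1)-\gamma(s)=s(\tau_1-\tau_2)+o(s).
\]
Applying \eqref{eq:R} at $\gamma(s)$ with $y=P(m+s\tau_1)$, we get $\langle v,\tau_1-\tau_2\rangle\leq o(1)$ as $s\downarrow0$, uniformly over $v\in N(\gamma(s))$ with $\|v\|\leq1$. Hence $\gamma(s)\in W$ for all $s$ in some interval $(0,s_0]$.

Assume that $W\cap Q=\emptyset$. By \eqref{eq:lip}, the mapping $s\mapsto\pi_{N(\gamma(s))}$ is locally Lipschitz on $(0,s_0]$, with a constant independent of $s$. It is therefore Lipschitz, and converges in operator norm to some $\pi$ as $s\downarrow0$. Each $\gamma(s)$ is a support point, so $\|\pi\|=1$. By Lemma~\ref{lem:basic}(ii), the range of $\pi$ lies in $N(m)$. Thus $N(m)$ contains a line, contrary to Lemma~\ref{lem:pointed}.
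\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Suppose that $Q\neq\emptyset$. We first construct a limit of points of $Q$ whose normal cone is orthogonal to a large separable subspace.

Call $D\subset\HH$ \emph{stable} if it is a vector space over $\mathbb Q$ and $P(D\cap B_5)\subset D$. Every countable set lies in a countable stable set. Fix a sequence of pairs of integers $(i_n,j_n)_{n\geq1}$, with $0\leq i_n<n$ and $j_n\geq1$, in which every pair $(i,j)$ with $i\geq0$ and $j\geq1$ occurs infinitely often. For $n\geq0$, we choose inductively
\begin{itemize}
\item a point $m_n\in Q$ and a unit vector $v_n\in N(m_n)$,
\item a closed ball $K_n\subset B_1$ with center $m_n$ and radius $r_n\in(0,2^{-n}]$,
\item a countable stable set $D_n=\{u_{n,j}:j\geq1\}$ containing $m_n$ and $v_n$,
\end{itemize}
so that, for $n\geq1$, we have $K_n\subset K_{n-1}$, $D_n\supset D_{n-1}$ and
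\begin{equation}\label{eq:small}
\|\Pi_{N(y)}u_{i_n,j_n}\|<2^{-n}\qquad\text{for all }y\in M\cap K_n.
\end{equation}
The inductive step is Lemma~\ref{lem:dense}, applied with $m=m_{n-1}$, $u=u_{i_n,j_n}$ and $\varepsilon=\min\{r_{n-1},2^{-n}\}$.

Let $m=\lim m_n\in M\cap\bigcap K_n$, and let $E$ be the closure of $\bigcup D_n$. Then $E$ is a closed linear subspace containing $m$, and $P(E\cap B_5)\subset E$ by continuity. By \eqref{eq:small}, $\Pi_{N(m)}$ vanishes on $\bigcup D_n$, hence on $E$. Therefore
\begin{equation}\label{eq:orth}
E\subset T(m)\qquad\text{and}\qquad N(m)\subset E^\perp.
\end{equation}

Since $m$ is a support point, there is $v\in N(m)$ with $\|v\|=1/2$. The projection is differentiable at $x=m+v\notin M$; let $A=DP(x)$. For $h\in E$ and small $s>0$, the vector $P(m+sh)-m$ lies in $E$ and is thus orthogonal to $v$. Lemma~\ref{lem:second}(ii) and \eqref{eq:orth} give
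\[
\langle Ah,h\rangle\geq\|h\|^2\qquad\text{for all }h\in E.
\]
Put $s_n=\|m_n-m\|\to0$. We have $s_n>0$ by \eqref{eq:orth}, because $0\neq v_n\in N(m_n)\cap E$. By Fr\'echet differentiability, the points $y_n=P(x+2s_nv_n)\in M$ satisfy $y_n=m+2s_nAv_n+o(s_n)$. Consequently,
\[
\langle v_n,y_n-m_n\rangle\geq2s_n-s_n-o(s_n),\qquad \|y_n-m_n\|=O(s_n).
\]
For large $n$ this contradicts \eqref{eq:R} at $m_n$. Hence $Q=\emptyset$, and Proposition~\ref{prop:linear} applies. The codimension is positive because $Z^\perp=N(0)\neq\{0\}$.
\end{proof}

\begin{remark}\label{rem:separable}
If $\HH$ is separable, we can take $D_0$ dense. Then \eqref{eq:orth} gives $N(m)=\{0\}$, which is already a contradiction. Second derivatives then enter only in Lemma~\ref{lem:pointed}, and only along lines. So in separable spaces it suffices that $d_M$ be differentiable on $U\setminus M$ and twice differentiable along each line segment in $U\setminus M$.
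\end{remark}

We can now prove the main result.

\begin{theorem}\label{thm:off}
Let $M$ be a closed subset of $\HH$, let $\bar x\in M$, and let $k\geq2$. Then the following statements are equivalent.
\begin{enumerate}
\item For some open neighborhood $U$ of $\bar x$, the function $d_M$ is of class $\C^k$ on $U\setminus M$, and every point of $M\cap U$ is a support point.
\item $M$ is a weakly $\C^k$-submanifold of positive codimension near $\bar x$.
\end{enumerate}
With the word ``weakly'' deleted, the equivalence also holds for the classes $\C^{k,\alpha}$ $(0<\alpha\leq1)$, $\C^\infty$ and $\C^\omega$.
\end{theorem}

\begin{proof}
Take $\bar x=0$ and assume (i). By Theorem~\ref{thm:rigidity}, $M$ is near $0$ the graph of a $\C^{1,1}$ mapping $\theta$, and $Z^\perp\neq\{0\}$. Choose $V$ and $Y$ as in Proposition~\ref{prop:coord}, with $\psi(V\times Y)\subset U$. Since $P$ is of class $\C^{k-1}$ on $U\setminus M$, the mapping $\psi$ is of class $\C^{k-1}$ on $V\times(Y\setminus\{0\})$. By \eqref{eq:psi}, $\theta_w\in\C^k(V)$ for $w\in Y\setminus\{0\}$, and hence for all $w\in Z^\perp$ by homogeneity. This is (ii).

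For the other classes, fix $w_0\in Y\setminus\{0\}$. If $d_M$ is of class $\C^\infty$ or $\C^\omega$ on $U\setminus M$, then so is $\theta=\pi_{Z^\perp}\psi(\cdot,w_0)-w_0$. If $d_M$ is of class $\C^{k,\alpha}$ there, then $G$ is of class $\C^{k-1,\alpha}$ near $(0,w_0)$. From $\nabla\theta_w=G(\cdot,w_0+w)-G(\cdot,w_0)$ and homogeneity, we get
\[
\|D^k\theta_w(z)-D^k\theta_w(z')\|\leq C\|w\|\|z-z'\|^\alpha
\]
for all $w\in Z^\perp$ and all $z,z'$ near $0$. By Theorem~\ref{thm:Salas}(ii), $\theta$ is of class $\C^k$ near $0$, and the estimate shows that it is of class $\C^{k,\alpha}$.

Conversely, assume (ii). By Theorem~\ref{thm:Salas}, $d_M^2$ is of class $\C^k$ near $0$ and $\theta$ is of class $\C^{1,1}$. By Proposition~\ref{prop:coord}(i), each point $(z,\theta(z))$ with $z\in V$ is the nearest point of $\psi(z,w)\notin M$, for any $w\in Y\setminus\{0\}$. This gives (i). If $\theta$ is of class $\C^{k,\alpha}$, $\C^\infty$ or $\C^\omega$, then $\psi$ is of class $\C^{k-1,\alpha}$, $\C^\infty$ or $\C^\omega$, respectively, and so is $P$ by Proposition~\ref{prop:coord}(ii).
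\end{proof}

Condition (i) follows at once from the hypothesis of \cite{Salas}. Indeed, let $d_M^2$ be of class $\C^k$ near $\bar x\in M\setminus\inter M$. Then $DP(\bar x)\neq I$ by the Inverse Function Theorem, so $\Pi_{T(m)}=DP(m)\neq I$ for all nearby $m\in M$, and these are support points. If the support condition is dropped, Theorem~\ref{thm:off} locates the singular points exactly.

\begin{corollary}\label{cor:singular}
Let $M\subset\HH$ be closed, let $U$ be open, and let $d_M$ be of class $\C^k$ on $U\setminus M$, with $k\geq2$. Denote by $M_0$ the set of points of $M$ that are not support points.
\begin{enumerate}
\item $M$ fails to be a weakly $\C^k$-submanifold near $m\in M\cap U$ if and only if $m\in\overline{M_0}\setminus\inter M$. Near every other point of $M\cap U$, the function $d_M^2$ is of class $\C^k$.
\item If $\HH=\R^n$, then $M$ fails to be a $\C^k$-submanifold near $m\in M\cap U$ if and only if $m\in\partial(\inter M)$. In particular, if $M$ has empty interior, it is a $\C^k$-submanifold near every point of $M\cap U$.
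\end{enumerate}
\end{corollary}

\begin{proof}
The points near which $M$ is a submanifold of codimension zero are its interior points. So (i) follows from Theorems~\ref{thm:off} and~\ref{thm:Salas}(i). In $\R^n$, weakly $\C^k$ mappings are of class $\C^k$, and it remains to check that $M_0\cap U=U\cap\inter M$. Interior points are not support points. If $m\in M\cap U$ is not interior, normalize $M$ at $m$ and take $x_j\to m$ with $x_j\notin M$. The unit vectors $(x_j-P(x_j))/d_M(x_j)\in N(P(x_j))$ have a cluster point, which lies in $N(m)$ by Lemma~\ref{lem:basic}(ii).
\end{proof}

\section{Characterization of $\C^k$-submanifolds on the set}\label{sec:on}

By Example~\ref{ex:nowhere}, the conditions of Theorem~\ref{thm:off} may hold although $M$ is nowhere of class $\C^k$. What is missing is exactly one more derivative of $d_M^2$ at the points of $M$. The reason is that $G$ is linear in its second variable.

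\begin{lemma}\label{lem:zero}
Let $V\subset Z$ be open, let $k\geq1$, and let $A:V\to\mathcal L(Z^\perp,Z)$. Then $G(z,w)=A(z)w$ is $k$ times differentiable at every point of $V\times\{0\}$ if and only if $A$ is of class $\C^{k-1}$.
\end{lemma}

\begin{proof}
Under either condition, $A$ is $k-1$ times differentiable on $V$; under the first one, this is because $A(z)=D_2G(z,0)$, where $D_2$ is the derivative in $w$. Define
\[
\Lambda(z,w)(h_1,\dots,h_{k-1}):=\bigl(D^{k-1}A(z)(h_1,\dots,h_{k-1})\bigr)w.
\]
This is the $(k-1)$th derivative of $G$ in $z$. We have $\Lambda(z,0)=0$, and $\Lambda(z_0,\cdot)$ is linear and continuous. Hence $\Lambda$ is differentiable at $(z_0,0)$ if and only if
\[
\|\Lambda(z,w)-\Lambda(z_0,w)\|=o(\|z-z_0\|+\|w\|)\qquad\text{as }(z,w)\to(z_0,0).
\]
This holds if $D^{k-1}A$ is continuous at $z_0$. Conversely, if it holds, take $w=\|z-z_0\|\eta$ and the supremum over $\|\eta\|\leq1$ to obtain $\|D^{k-1}A(z)-D^{k-1}A(z_0)\|\to0$.

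It remains to compare $\Lambda$ with $D^{k-1}G$. They coincide if $k=1$. If $k\geq2$, then by the Leibniz formula $D^{k-1}G(z,w)$ is the sum of $\Lambda(z,w)$, acting on the $Z$-components of its arguments, and a continuous linear function of $D^{k-2}A(z)$. The second term is differentiable. So $D^{k-1}G$ is differentiable at $(z_0,0)$ if and only if $\Lambda$ is.
\end{proof}

\begin{theorem}\label{thm:on}
Let $M$ be a closed subset of $\HH$, let $\bar x\in M$, and let $k\geq1$. Then the following statements are equivalent.
\begin{enumerate}
\item $d_M^2$ is $k+1$ times differentiable at every point of $M$ close to $\bar x$.
\item Near $\bar x$, the set $M$ is a $\C^k$-submanifold if $k\geq2$, and a $\C^{1,1}$-submanifold if $k=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\bar x=0$. Under (i), $d_M^2$ is differentiable near $0$, so we may normalize $M$. For $m\in M$ near $0$, Lemma~\ref{lem:basic}(iv) shows that $\Pi_{T(m)}=DP(m)$ is linear. Hence $T(m)$ and $N(m)$ are subspaces, and Proposition~\ref{prop:linear} applies. Thus, under either (i) or (ii), $M$ is near $0$ the graph of a $\C^{1,1}$ mapping $\theta$.

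By Proposition~\ref{prop:coord}, (i) holds if and only if $\psi$ is $k$ times differentiable at $(z,0)$ for all $z$ near $0$. In that case the same is true of $G$, so $D\theta(\cdot)^*$ is of class $\C^{k-1}$ by Lemma~\ref{lem:zero}. Taking adjoints, we get $\theta\in\C^k$, which is (ii). Conversely, if $\theta\in\C^k$, then Lemma~\ref{lem:zero} shows that $G$, and hence $\psi$, is $k$ times differentiable at each such $(z,0)$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Weak smoothness of a submanifold can be read entirely off the set, and ordinary smoothness from derivatives at the points of the set. Table~\ref{tab:summary} collects the resulting local equivalences.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\toprule
Hypothesis & Class of the submanifold $M$\\
\midrule
$d_M\in\C^k$ off $M$, and (S) & weakly $\C^k$, positive codimension\\
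$d_M\in\C^{k,\alpha}$, $\C^\infty$ or $\C^\omega$ off $M$, and (S) & the same class, positive codimension\\
$d_M^2$ twice differentiable at the points of $M$ & $\C^{1,1}$\\
$d_M^2$ $(k+1)$ times differentiable at the points of $M$ & $\C^k$\\
\bottomrule
\end{tabular}
\caption{Characterizations in Hilbert spaces, for $k\geq2$. Condition (S) says that all points of $M$ near $\bar x$ are support points. In $\R^n$, it may be replaced by empty interior near $\bar x$.}
\label{tab:summary}
\end{table}

Condition (S) is necessary, and by Section~\ref{sec:examples} it can be weakened neither to a dense set of support points nor, in infinite dimensions, to empty interior. The same section shows that $\C^{1,1}$ regularity off the set is insufficient and that the first row fails in $c_0$. We do not know whether the refinement in Remark~\ref{rem:separable} holds in nonseparable spaces.

\begin{thebibliography}{99}

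\bibitem{CT} G.~Colombo and L.~Thibault. Prox-regular sets and applications. In \emph{Handbook of Nonconvex Analysis and Applications}, pages 99--182. International Press, 2010.

\bibitem{CST} R.~Correa, D.~Salas, and L.~Thibault. Smoothness of the metric projection onto nonconvex bodies in Hilbert spaces. \emph{J. Math. Anal. Appl.}, 457:1307--1332, 2018.

\bibitem{CF} G.~Crasta and I.~Fragal\`a. On the characterization of some classes of proximally smooth sets. \emph{ESAIM Control Optim. Calc. Var.}, 22:710--727, 2016. arXiv:1305.2810.

\bibitem{Federer} H.~Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.}, 93:418--491, 1959.

\bibitem{FP} S.~Fitzpatrick and R.~R. Phelps. Differentiability of the metric projection in Hilbert space. \emph{Trans. Amer. Math. Soc.}, 270:483--501, 1982.

\bibitem{Holmes} R.~B. Holmes. Smoothness of certain metric projections on Hilbert space. \emph{Trans. Amer. Math. Soc.}, 184:87--100, 1973.

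\bibitem{Ly05} A.~Lytchak. Almost convex subsets. \emph{Geom. Dedicata}, 115:201--218, 2005.

\bibitem{Ly24} A.~Lytchak. A note on subsets of positive reach. \emph{Math. Nachr.}, 297:932--942, 2024.

\bibitem{PRT} R.~A. Poliquin, R.~T. Rockafellar, and L.~Thibault. Local differentiability of distance functions. \emph{Trans. Amer. Math. Soc.}, 352:5231--5249, 2000.

\bibitem{PR} J.-B. Poly and G.~Raby. Fonction distance et singularit\'es. \emph{Bull. Sci. Math. (2)}, 108:187--195, 1984.

\bibitem{RaZa} J.~Rataj and L.~Zaj\'{\i}\v{c}ek. On the structure of sets with positive reach. \emph{Math. Nachr.}, 290:1806--1829, 2017.

\bibitem{RmZa} M.~Rmoutil and L.~Zaj\'{\i}\v{c}ek. Some remarks on prox-regular sets in Hilbert spaces. arXiv:2612.16616, 2026.

\bibitem{Salas} D.~Salas. Poly and Raby's theorem splits in infinite dimensions. arXiv:2610.06595, 2026.

\bibitem{ST} D.~Salas and L.~Thibault. On characterizations of submanifolds via smoothness of the distance function in Hilbert spaces. \emph{J. Optim. Theory Appl.}, 182:189--210, 2019.

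\bibitem{Shapiro} A.~Shapiro. Existence and differentiability of metric projections in Hilbert spaces. \emph{SIAM J. Optim.}, 4:130--141, 1994.

\end{thebibliography}

\end{document}
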